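\documentclass[11pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage[margin = 25mm]{geometry}

\setlist[enumerate,1]{label=(\arabic*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ACAo}{\mathsf{ACA}_0}
\newcommand{\hyp}{\mathchar`-}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\TRFN}{\mathsf{TRFN}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\TDC}{\mathsf{TDC}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Ind}{\mathrm{Ind}}
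\newcommand{\spd}{\mathrm{sp}}
\newcommand{\GN}[1]{\ulcorner #1 \urcorner}
\DeclareMathOperator{\Con}{\mathsf{Con}}
\DeclareMathOperator{\Th}{\mathrm{Th}}

\title{Optimal conservation and exact speed-up for dependent choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we sharpen Suzuki's conservation and speed-up theorems for $\Sigma^1_{n+1}\hyp\DC_0$ and $\Sigma^1_{n+1}\hyp\TDC_0$.
Each theory is $\Sigma^1_{n+3}$-conservative over a local reflection principle, or equivalently over its parameter-free fragment, and this class is optimal.
For this class and for Suzuki's classes, we determine the speed-up. In the worst case, proofs of size $N$ grow to a tower of height $\Theta(\sqrt N)$, and to a $d$-fold exponential of $\Theta(N/\log N)$ if their cuts are $\Pi^1_{n+1+d}$.
Up to Boolean combinations of $\Pi^1_{n+2}$-sentences, the speed-up becomes polynomial once iteration indices are written succinctly. For $\Sigma^1_{n+3}$-sentences, it persists over every axiomatization by such combinations.
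We also characterize the same classes of consequences at every higher level of induction.
\end{abstract}

\maketitle

\section{Introduction}
For sentences of limited complexity, a uniform reflection principle can often be traded for iterations of a weaker principle, or for a local one.

In first-order arithmetic, this accounts for the $\Sigma_{n+2}$-conservativity of $\mathsf{I}\Sigma_n$ over its parameter-free version \cite{KPD,Bek}. See also \cite{Jerabek}.

In second-order arithmetic, dependent choice ($\DC$) and transfinite dependent choice ($\TDC$) are equivalent to forms of $\beta_n$-model reflection.
Friedman \cite{Friedman} and Cantini \cite{Cantini} reduced choice schemata to iterated comprehension, and R\"uede \cite{Ruede} analyzed $\Sigma^1_1\hyp\TDC$.
Reduction properties for $\omega$-model reflection are proved in \cite{PW,PL}, and strong $\DC$ is treated in \cite{ASY}.
The closest work to ours is due to Suzuki \cite{Suzuki}.
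Let $T$ be $\Sigma^1_{n+1}\hyp\DC_0$ or $\Sigma^1_{n+1}\hyp\TDC_0$.
For $m\le n$, Suzuki axiomatized the consequences of $T$ in $\Pi^1_{m+2}$, in $\Sigma^1_{m+2}$ and in the Boolean closure $\B(\Pi^1_{m+2})$ by iterated or local reflection.
He also showed that, in these axiomatizations, a $T$-proof of size $N$ may have to grow to a tower of twos of height $N^{\varepsilon}$, for some $\varepsilon>0$.

This leaves out the class $\Sigma^1_{n+3}$, the last one before $T$ itself is axiomatized. It also gives no upper bound on the speed-up, and the lower bound relies on how the axioms are written.
In this paper, we settle these three points and remove the restriction on induction.
Put $2_0(x)=x$, $2_{k+1}(x)=2^{2_k(x)}$ and $2_k=2_k(1)$.

In Section~3, we show that local reflection axiomatizes the $\Sigma^1_{n+3}$-consequences of $T$ (Theorem~\ref{thm top}).
In Section~4, we identify local reflection with parameter-free choice. If number parameters are allowed, conservation holds for a larger class, with full induction, and for $\omega$-models.
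In Section~5, we characterize all the above classes of consequences of $T$ with $\Pi^1_k$-induction, for every $k\ge n+2$.
In Section~6, we prove the following.
\begin{itemize}
\item For $\Sigma^1_{n+3}$ and for each of Suzuki's classes, the speed-up is $2_{\Theta(\sqrt N)}$. For proofs with $\Pi^1_{n+1+d}$-cuts, where $d\ge1$, it is $2_d(\Theta(N/\log N))$ (Theorem~\ref{thm exact}).
\item For Suzuki's classes, there is a polynomial simulation if iteration indices may be written as $2_k$ (Theorem~\ref{thm poly}).
\item For $\Sigma^1_{n+3}$, both lower bounds survive even if every $\B(\Pi^1_{n+2})$-theorem of $T$ is taken as an axiom (Theorem~\ref{thm intrinsic}). In contrast, a single reflection axiom with number parameters gives a polynomial simulation.
\end{itemize}

The main tool is Lemma~\ref{lem key}, which condenses the argument of Beklemishev and Pakhomov \cite{BP}, as adapted in \cite{Suzuki}, into one theorem of $\ACAo$.
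Towers of height of order $\sqrt N$ occur in the work of Pudl\'ak and Solovay on $\mathsf{GB}$ and $\mathsf{ZF}$ (see \cite[Section~7]{Pudlak}). Our estimates for unrestricted cut elimination and for shortening follow their ideas.

\section{Reflection operators and Suzuki's result}
Formulas are in negation normal form. Free and bound variables are different letters, and a bound variable may be quantified again within its own scope.
The class $\Pi^1_0=\Sigma^1_0$ consists of the arithmetical formulas. As in \cite{PW}, a $\Pi^1_{k+1}$-formula has the form $\forall\vec v\,\varphi$, where $\varphi\in\Sigma^1_k$ and $\vec v$ is a possibly empty list of variables of either sort. The class $\Sigma^1_{k+1}$ is dual. Over $\ACAo$, these are the usual classes. We pass to prenex forms without mention.
We write $\Th_\Gamma(T)$ for $\ACAo$ together with the $\Gamma$-sentences provable in $T$, and $\equiv$ for deductive equivalence.

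We fix $n\in\omega$ and put $\Pi=\Pi^1_{n+2}$.
A \emph{coded model} is a coded $\omega$-model of $\ACAo$. The $\Pi^1_m$-formula $\beta_m(\M)$ says that $\M$ is a coded model for which $\Sigma^1_m$-formulas are absolute.

\begin{definition}
The theory $\Sigma^1_{n+1}\hyp\TDC_0$ extends $\ACAo$ by the universal closures of
\[
\forall X\exists Y\varphi(X,Y)\to\forall W,U\bigl(\WO(W)\to\exists H(H_0=U\land\forall a\in W\setminus\{0\}\ \varphi(H_{<a},H_a))\bigr)
\]
for $\varphi\in\Sigma^1_{n+1}$. Here, $0$ is the least element of $W$. Taking only $W=\N$, we obtain $\Sigma^1_{n+1}\hyp\DC_0$.
For a formula $\varphi$ with free set variables $\vec V$, put
\begin{align*}
\beta_m\RFN(\varphi)&:\quad\forall U\exists\M\,(U,\vec V\in\M\land\beta_m(\M)\land\M\models\varphi),\\
\beta_m\TRFN(\varphi)&:\quad\forall W,U\bigl(\WO(W)\to\exists\langle\M_a\rangle_{a\in W}\,\forall a\in W\\
&\hspace{9em}(U,\vec V,\M_{<a}\in\M_a\land\beta_m(\M_a)\land\M_a\models\varphi)\bigr).
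\end{align*}
\end{definition}

Throughout, $(T,R)$ is either $(\Sigma^1_{n+1}\hyp\DC_0,\beta_n\RFN)$ or $(\Sigma^1_{n+1}\hyp\TDC_0,\beta_n\TRFN)$. In both cases, $R\varphi$ is a $\Pi$-formula with the same free variables as $\varphi$.

\begin{theorem}[{\cite[VII.7.6, VIII.5.12]{Simpson}, \cite[Theorem 3.12]{Suzuki}}]\label{thm rfn}
$T\equiv\ACAo+\{\forall\vec v\,(\sigma\to R\sigma):\sigma(\vec v)\in\Pi\}$.
\end{theorem}

\begin{definition}
The \emph{local reflection} theory $L$ is obtained by restricting this schema to sentences $\sigma$. The theory $L^\circ$ is obtained by allowing free number variables in $\sigma$, but no free set variables.
\end{definition}

\begin{lemma}[$\ACAo$; cf.\ {\cite[Lemmas 2.7 and 3.13]{Suzuki}}]
The following hold.
\begin{enumerate}[label=(R\arabic*)]
\item If $\varphi\to\psi$ holds in every coded model containing some given finitely many sets, then $R\varphi\to R\psi$.
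\item For $\sigma\in\Pi$, we have $R(\sigma\lor\varphi)\to\sigma\lor R\varphi$ and $R\sigma\to\sigma$.
\item $R\varphi$ implies $\beta_m\RFN(\varphi)$ for $m\le n$. It also implies $\ACAo^+$, and hence that the sentences true in any coded model are closed under provability in $\ACAo$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (R1), code the given sets and the parameters into $U$.
For (R2), suppose that $\sigma$ fails, and code a counterexample into $U$. Since $\Pi^1_{n+1}$-formulas pass down to $\beta_n$-models, the resulting models satisfy $\lnot\sigma$.
For (R3), a coded model containing $X$ yields $X^{(\omega)}$. Thus every coded model has a full satisfaction relation, and soundness follows by arithmetical induction.
\end{proof}

We next fix the proof system.

\begin{definition}
A \emph{sequent} is a finite set of formulas. It is an axiom if it contains a pair $\varphi,\lnot\varphi$. The rules are those of the Tait calculus for $\land,\lor,\forall,\exists$ and cut \cite{Schw}. Weakening is built in: each premise is a subset of the conclusion together with one minor formula or cut formula.
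A \emph{derivation} is a sequence of sequents, each an axiom or a consequence of earlier ones. Its \emph{size} is its length as a word over a fixed finite alphabet, and its \emph{height} is the height of its unfolding into a tree.
It has \emph{level $d$} if all cut formulas are in $\Pi^1_{n+1+d}\cup\Sigma^1_{n+1+d}$.
A \emph{$T'$-proof} of $\varphi$ is a derivation of a sequent consisting of $\varphi$ and negations of axioms of $T'$.
\end{definition}

We write $\overline k$ for the unary numeral of $k$ and $\underline k$ for the binary one. G\"odel numbers are written in binary. Proofs are called \emph{short} if their size is polynomial in the size of the data under discussion.

We use the usual satisfaction formula for $\Pi$,
\[
\Sat(\varphi,s):\quad\forall X_1\exists X_2\cdots\mathsf{Q}X_{n+2}\ \theta_0(\varphi,s,X_1,\dots,X_{n+2}).
\]
Here, the set $s$ codes an assignment, and $\theta_0$ is arithmetical and reads only the values of the free variables of $\varphi$. Each $X_i$ codes the values of one quantifier block, and the last one also supplies a truth set for the arithmetical part. We write $\Tr(e)$ for $\Sat(e,\varnothing)$.
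We use the following standard facts; see \cite[Sections 3 and 6]{Pudlak} for the size estimates.
\begin{enumerate}[label=(S\arabic*)]
\item $\ACAo^+$ proves the Tarski clauses for $\Sat$ on all $\Pi$-formulas.
\item For each $\varphi(\vec v)\in\Pi$, there is a short $\ACAo$-proof of $\forall\vec t,s\,(\Sat(\GN{\varphi(\vec t)},s)\leftrightarrow\varphi(\vec t^{\,s}))$, where $\vec t$ ranges over codes of terms and $\vec t^{\,s}$ are their values.
\item True polynomial-time statements about syntax have short $\ACAo$-proofs.
\end{enumerate}

We axiomatize $\ACAo$, including equality, by one $\Pi^1_2$-sentence $\alpha$.
Write $R\,\Sat(e,V)$ as $\forall\vec U\psi$ with $\psi\in\Sigma^1_{n+1}$. Let $\chi(e,V,\vec U)\in\Pi$ be a prenex form of $\Sat(e,V)\land\lnot\psi$, and let $\rho$ be $\forall e,V,\vec U\,\lnot\chi$.
Thus $\rho$ is a $\Pi^1_{n+3}$-sentence expressing $\forall e,V(\Sat(e,V)\to R\,\Sat(e,V))$, and $\lnot\rho\notin\Pi$.
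By Theorem~\ref{thm rfn}, (S2) and (R1), we may take $\alpha$ and $\rho$ as the axioms of $T$, and we do so.

\begin{definition}\label{def iterates}
By the diagonal lemma, (S2) and (R1), fix $I\in\Pi$ such that
\[
\ACAo\vdash I(y,e)\leftrightarrow\Tr(e)\land\forall x<y\ R\,I(x,e).
\]
For a $\Pi$-sentence $\sigma$, we write $R^y\sigma$ for $I(y,\GN\sigma)$.
The \emph{lower classes} $\Gamma$ and the schemata $\Ax_\Gamma(y)$ are given by the following table. Here, $\sigma$ ranges over $\Pi^1_{m+2}$-sentences.
\[
\begin{array}{ll|l}
\Gamma&&\Ax_\Gamma(y)\\ \hline
\Pi^1_{m+2}&(m=n)&R^y\top\\
\B(\Pi^1_{m+2})&(m=n)&\sigma\to R^y\sigma\\
\Pi^1_{m+2}&(m<n)&\beta_m\RFN(R^y\top)\\
\B(\Pi^1_{m+2})&(m<n)&\sigma\to\beta_m\RFN(R^y\sigma)\\
\Sigma^1_{m+2}&(m\le n)&\sigma\to\exists\M(\beta_m(\M)\land\M\models R^y\sigma)
\end{array}
\]
Put $T_\Gamma=L$ if $\Gamma$ is $\B(\Pi)$ or $\Sigma^1_{n+3}$. For the other lower classes, put $T_\Gamma=\ACAo+\bigcup_{r>0}\Ax_\Gamma(\overline r)$.
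\end{definition}

By (R2), $\ACAo$ proves $R^0\sigma\leftrightarrow\sigma$ and $R^{y+1}\sigma\leftrightarrow R(R^y\sigma)$. Hence the theories $T_\Gamma$ for the lower classes are those in items (1)--(5) and (7)--(11) of \cite[Section 5]{Suzuki}, with the convention on numerals used there.

\begin{theorem}[Suzuki \cite{Suzuki}]
$\Th_\Gamma(T)\equiv T_\Gamma$ for every lower class $\Gamma$.
\end{theorem}

The next lemma lets us treat all the rows at once.

\begin{lemma}\label{lem transfer}
Let $\Gamma$ and $m$ be as in the table. Let $\sigma,\pi$ be $\Pi^1_{m+2}$-sentences, where $\sigma=\top$ if $\Gamma=\Pi^1_{m+2}$, and $\pi=\bot$ if $\Gamma=\Sigma^1_{m+2}$.
An $\ACAo$-proof of $R^t\sigma\to\pi$ can be converted, with polynomial increase in size, into a proof of $\sigma\to\pi$ from $\ACAo$ and one instance of $\Ax_\Gamma(t)$.
\end{lemma}
\begin{proof}
This is clear for the first two rows. Otherwise, relativize the given proof to a coded model. For the last row, this shows that no coded model satisfies $R^t\sigma$. For the remaining rows, it gives $\beta_m\RFN(R^t\sigma)\to\beta_m\RFN(\pi)$, and $\beta_m\RFN(\pi)$ implies $\pi$ as in (R2).
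\end{proof}

\section{Conservation for \texorpdfstring{$\Sigma^1_{n+3}$}{Sigma-1-(n+3)}-sentences}
A derivation is \emph{normal} if it has level $0$ and uses axioms $\varphi,\lnot\varphi$ only for literals $\varphi$. Every valid sequent has a normal derivation. In this section, we prove a soundness theorem for normal derivations which spends one reflection on each unit of height.

The sequents may be of nonstandard length, and without collection the statement that some member is true need not be $\Pi$. We therefore evaluate the members in parallel.

\begin{definition}
For a sequent $\Delta$, let $D(\Delta,s)$ be the $\Pi$-formula
\[
\forall X_1\exists X_2\cdots\mathsf{Q}X_{n+2}\ \exists\varphi\in\Delta\cap\Pi\ \ \theta_0(\varphi,s,(X_1)_\varphi,\dots,(X_{n+2})_\varphi).
\]
\end{definition}

\begin{lemma}[$\ACAo$]\label{lem D}
$D(\Delta,s)$ depends only on the values of the free variables of $\Delta$. Moreover,
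\begin{gather*}
\lnot D(\varnothing,s),\qquad D(\{\varphi\},s)\leftrightarrow\varphi\in\Pi\land\Sat(\varphi,s),\\
D(\Delta\cup\Delta',s)\leftrightarrow D(\Delta,s)\lor D(\Delta',s).
\end{gather*}
\end{lemma}
\begin{proof}
Only the last equivalence needs an argument. If $\Delta$ and $\Delta'$ are disjoint, they use disjoint sets of columns of each $X_i$. Hence each of the $n+2$ quantifiers distributes over the disjunction. It follows that $D$ is monotone in $\Delta$, and this gives the general case.
\end{proof}

In particular, for a standard sequent $\Delta$ of sentences, $D(\Delta,s)\to\bigvee(\Delta\cap\Pi)$ has a short $\ACAo$-proof.

\begin{definition}
Let $\zeta$ be a $\Sigma^1_{n+3}$-sentence. Its \emph{matrix} is the $\Pi$-formula left after removing all initial existential quantifiers. A \emph{remnant} of $\zeta$ is obtained by removing zero or more initial existential quantifiers and substituting terms for their variables.
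Let $z$ be a finite set of $\Sigma^1_{n+3}$-sentences. A \emph{$z$-sequent} consists of $\Pi$-formulas and remnants of members of $z\cup\{\lnot\alpha,\lnot\rho\}$.
\begin{itemize}
\item $F(z)$ says that all instances of the matrices of members of $z$ are false under all assignments.
\item $S(y,z)$ says that $D(\Delta,s)$ holds for every $s$ and every $z$-sequent $\Delta$ having a normal derivation of height less than $y$.
\end{itemize}
\end{definition}

Note that $S$ is a $\Pi$-formula without free set variables, and that $S(0,z)$ holds trivially. For standard $z$, (S2) gives a short $\ACAo$-proof of $F(z)\leftrightarrow\bigwedge_{\zeta\in z}\lnot\zeta$.

\begin{lemma}\label{lem key}
$\ACAo\vdash\forall y,z\,(F(z)\land R\,S(y,z)\to S(y+1,z))$.
\end{lemma}
\begin{proof}
Assume $F(z)$ and $R\,S(y,z)$. Then $S(y,z)$ holds by (R2), and the Tarski clauses hold by (R3) and (S1).
Suppose that a $z$-sequent $\Delta$ has a normal derivation of height at most $y$, but $D(\Delta,s)$ fails. Then all $\Pi$-formulas in $\Delta$ are false under $s$, so $\Delta$ is not an axiom of that derivation.

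Consider a premise $\Delta'\subseteq\Delta\cup\{\mu\}$ of the last inference. It is a $z$-sequent, because both formulas of a cut of level $0$ belong to $\Pi$. By $S(y,z)$ and Lemma~\ref{lem D},
\begin{equation}\label{eq minor}
\mu\in\Pi,\text{ and }\Sat(\mu,s')\text{ for every }s'\text{ that agrees with }s\text{ on the free variables of }\Delta.
\end{equation}
If the inference is a cut, or its principal formula is in $\Pi$, then \eqref{eq minor} for all the premises contradicts the Tarski clauses.
So the principal formula is a remnant of some $\zeta\in z\cup\{\lnot\alpha,\lnot\rho\}$ and is not in $\Pi$. In particular, it begins with $\exists$.
If $\mu$ also began with $\exists$, then $\mu$ and the principal formula would both be $\Sigma^1_{n+1}$. Hence $\mu$ is an instance of the matrix of $\zeta$.

[Case 1: $\zeta\in z$ or $\zeta=\lnot\alpha$.] Then \eqref{eq minor} contradicts $F(z)$ or $\alpha$.

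[Case 2: $\zeta=\lnot\rho$.] Then $\mu$ is $\chi(t,V,\vec U)$. Let $e$ and $X$ be the values of $t$ and $V$ under $s$. By \eqref{eq minor} and (S2), $R\,\Sat(e,X)$ fails.
On the other hand, Lemma~\ref{lem D} and (S2) hold in every coded model. Thus every coded model containing $s$ satisfies
\[
S(y,z)\to D(\Delta',s)\qquad\text{and}\qquad D(\Delta',s)\to D(\Delta,s)\lor\Sat(e,X).
\]
By (R1), we obtain $R(D(\Delta,s)\lor\Sat(e,X))$. Since $D(\Delta,s)$ is a false $\Pi$-formula, (R2) gives $R\,\Sat(e,X)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm top}
$\Th_{\Sigma^1_{n+3}}(T)\equiv L$. Moreover, no consistent extension of $\ACAo$ by $\Sigma^1_{n+3}$-sentences proves the $\Pi^1_{n+3}$-axiom $\rho$ of $T$.
\end{theorem}
\begin{proof}
The axioms of $L$ are equivalent to $\Sigma^1_{n+3}$-sentences and are provable in $T$.
Conversely, let $T\vdash\xi$ with $\xi\in\Sigma^1_{n+3}$, and put $z=\{\xi\}$. The $z$-sequent $\lnot\alpha,\lnot\rho,\xi$ has a normal derivation, say of height less than $h$.
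We work in $L+\lnot\xi$, so $F(z)$ holds. Lemma~\ref{lem key} and the axioms
\[
S(\overline i,z)\to R\,S(\overline i,z)\qquad(i<h)
\]
give $S(\overline h,z)$. Since $\lnot\rho\notin\Pi$, we obtain $\lnot\alpha\lor\xi$, a contradiction.

For the last assertion, suppose that $\ACAo+\xi\vdash\rho$ with $\xi\in\Sigma^1_{n+3}$. Reflecting a true instance of the matrix of $\xi$, this theory proves that it has a coded model. So it is inconsistent by G\"odel's second theorem.
\end{proof}

\begin{remark}
Theorem~\ref{thm top} alone can also be deduced by applying \cite[Theorem 2.6]{Suzuki} over $\ACAo+\lnot\xi$. The size bounds below need the uniform statement of Lemma~\ref{lem key}.
\end{remark}

We next compare $S$ with iterated reflection.

\begin{lemma}[$\ACAo$]\label{lem Lob}
For all $y,e,z$, if $F(z)$ and $I(y,e)$ hold and $\ACAo$ proves $\Tr(\dot e)\to F(\dot z)$, then $S(y,z)$ holds.
\end{lemma}
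\begin{proof}
By L\"ob's theorem, we may assume that the lemma is provable in $\ACAo$.
Take $y,e,z$ as in the hypothesis, and let $x<y$. Then $R\,I(x,e)$ holds.
By (R3), every coded model satisfies both the lemma and $\Tr(e)\to F(z)$. Since $I(x,e)$ implies $\Tr(e)$, every coded model satisfies $I(x,e)\to S(x,z)$.
Hence $R\,S(x,z)$ by (R1), and $S(x+1,z)$ by Lemma~\ref{lem key}. As $x<y$ was arbitrary, $S(y,z)$ follows.
\end{proof}

\begin{corollary}\label{cor iterate}
Let $\sigma_1,\dots,\sigma_a,\pi_1,\dots,\pi_b$ be $\Pi$-sentences. Let $\sigma$ and $\pi$ be prenex forms of $\bigwedge_i\sigma_i$ and $\bigvee_j\pi_j$.
The following has a short $\ACAo$-proof: for all $y$, if
\[
\lnot\alpha,\lnot\rho,\lnot\sigma_1,\dots,\lnot\sigma_a,\pi_1,\dots,\pi_b
\]
has a normal derivation of height less than $y$, then $R^y\sigma\to\pi$.
\end{corollary}
\begin{proof}
Put $z=\{\lnot\sigma_1,\dots,\lnot\sigma_a\}$ and assume $R^y\sigma$. Then $\sigma$ holds. The implication $\Tr(\GN\sigma)\to F(z)$ has a short proof, and so has its provability. Lemma~\ref{lem Lob} gives $S(y,z)$. Hence some $\Pi$-sentence of the sequent is true, and it must be one of the $\pi_j$.
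\end{proof}

For later use, we record the usual reduction step for a whole block of quantifiers.

\begin{lemma}\label{lem block}
Consider tree derivations with literal axioms and cuts in $\Pi^1_k\cup\Sigma^1_k$. Let $\psi\in\Sigma^1_k$, and let $\vec v$ be nonempty. If $\Delta,\forall\vec v\,\psi$ and $\Delta,\exists\vec v\,\lnot\psi$ have such derivations of heights $a$ and $b$, then $\Delta$ has one of height at most $a+b$.
\end{lemma}
\begin{proof}
Weakening, substitution and inversion do not increase height. Thus each $\Delta,\psi(\vec t)$ is derivable with height at most $a$.
Let $\Theta$ range over finite sets of partial instances of $\exists\vec v\,\lnot\psi$ that retain at least one of these quantifiers.
We show by induction on $b$ that if $\Delta',\Theta$ is derivable with height $b$, then $\Delta,\Delta'$ is derivable with height at most $a+b$.
If the last inference passes from some $\lnot\psi(\vec t)$ to a member of $\Theta$, apply the induction hypothesis and cut with $\Delta,\psi(\vec t)$. Any other inference with principal formula in $\Theta$ is omitted, by adding its minor formula to $\Theta$. The remaining inferences are repeated.
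\end{proof}

\section{Model-theoretic conservation and parameter-free choice}
In this section, we obtain a stronger form of conservation over $L^\circ$. The proof is a variant of Robinson's finite forcing and of Gandy forcing.

\begin{theorem}\label{thm model}
For every countable $\M\models L^\circ$, there is $\M^*\models T$ with the same first-order part that satisfies every $\Pi^1_{n+3}$-sentence with number parameters true in $\M$. If $\M$ satisfies full induction, then so does $\M^*$.
\end{theorem}
\begin{proof}
A \emph{condition} is a nonempty class $p=\{X\in\M:\M\models\psi(X_{<l})\}$, where $l\in\N^\M$ and $\psi$ is $\Sigma^1_{n+2}$ with number parameters only. Conditions are ordered by inclusion. By means of a universal formula, they are coded by numbers, and their order is definable in $\M$.
Take set constants $C_i$ for $i\in\N^\M$. We say that $p$ \emph{entails} $\varphi(C_{i_1},\dots,C_{i_k})$ if $\M\models\varphi(X_{i_1},\dots,X_{i_k})$ for all $X\in p$.
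If $\varphi\in\Sigma^1_{n+2}$, then either $p$ entails $\lnot\varphi$, or the members of $p$ satisfying $\varphi$ form a condition.

Let $G$ be a filter meeting all definable dense classes. Interpret $C_i$ as the set of $x$ such that some $p\in G$ entails $x\in C_i$. Let $\M^*$ have exactly these sets. We claim that for $\varphi\in\Sigma^1_{n+2}$,
\begin{equation}\label{eq entail}
\M^*\models\varphi\iff\text{some }p\in G\text{ entails }\varphi.
\end{equation}
By density, exactly one of $\varphi$ and $\lnot\varphi$ is entailed by a member of $G$. Hence \eqref{eq entail} for $\varphi$ is equivalent to \eqref{eq entail} for $\lnot\varphi$.
We use induction on $\varphi$. Literals and connectives are immediate.
Suppose that $p$ entails $\exists Y\psi(Y)$ and $q\subseteq p$. Choose an index $i$ on which neither $q$ nor $\psi$ depends, and replace the $i$-th column of a member of $q$ by a witness. This shows that some condition below $q$ entails $\psi(C_i)$. So if $p\in G$, then some member of $G$ entails some $\psi(C_i)$. The converse is clear, and existential number quantifiers are handled in the same way, with a witness from $\N^\M$.
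Finally, if $\varphi$ begins with $\forall$, then $\lnot\varphi\in\Sigma^1_{n+1}$, and the existential case applies to $\lnot\varphi$.

Thus \eqref{eq entail} holds on $\Sigma^1_{n+2}\cup\Pi$. If $\M\models\forall\vec v\,\varphi$, where $\varphi\in\Sigma^1_{n+2}$ has no set parameters, then all conditions entail all instances of $\varphi$. This proves the assertion on $\Pi^1_{n+3}$-sentences. In particular, $\M^*\models\ACAo$.

To prove $\rho$, suppose that $\M^*\models\Sat(e,C_i)$, and take $p\in G$ entailing this. Let $\psi(V)$ be the $\Sigma^1_{n+2}$-formula $\exists X(X\in p\land X_i=V)$. Then $\M$ satisfies
\[
\tau:\quad\forall V(\lnot\psi(V)\lor\Sat(e,V)),
\]
which is a $\Pi$-sentence with number parameters only. Hence $R\tau$ holds in $\M$, and therefore in $\M^*$. By (R1) and (R2), $\M^*\models\lnot\psi(C_i)\lor R\,\Sat(e,C_i)$. Since $p$ entails $\psi(C_i)$, the second disjunct holds.

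For induction, extend entailment of atomic formulas to the usual forcing relation. For each formula, this relation is definable in $\M$, and the truth lemma holds for $G$. Suppose that $p$ forces $\exists x\varphi(x)$. Full induction in $\M$ gives a least $x$ such that some $q\subseteq p$ forces $\varphi(x)$. Such a $q$ makes $x$ the least witness. By density, $\M^*$ satisfies the least number principle for $\varphi$.
\end{proof}

As in \cite{Suzuki}, $\A(\Pi)$ is the closure of $\Pi$ under Boolean operations and number quantifiers.

\begin{corollary}\label{cor number}
$T$ is conservative over $L^\circ$ for sentences built from $\Sigma^1_{n+3}$-formulas by $\land$, $\lor$ and number quantifiers. In particular, $\Th_{\A(\Pi)}(T)\equiv L^\circ$.
The conservation remains true if full induction is added to both theories, or if provability is replaced by truth in all $\omega$-models.
\end{corollary}
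\begin{proof}
Such sentences pass from $\M^*$ to $\M$. Apply the theorem to a countable countermodel.
\end{proof}

\begin{remark}
$L^\circ$ is strictly weaker than $T$. Write $\lnot\Tr(e)$ as $\exists Y\vartheta(e,Y)$ with $\vartheta\in\Pi^1_{n+1}$. The true $\Sigma^1_{n+3}$-sentence $\exists Y\forall e(\vartheta(e,Y_e)\lor R\,\Tr(e))$ implies $L^\circ$ over $\ACAo$, so Theorem~\ref{thm top} applies.
\end{remark}

Let $T^-$ be $\ACAo$ with the choice schema of $T$ for those $\varphi(X,Y)$ that have no other free variables. Define $T^\circ$ likewise, allowing free number variables.

\begin{corollary}
$T^-\equiv L$ and $T^\circ\equiv L^\circ$. Hence $T$ is $\Sigma^1_{n+3}$-conservative over $T^-$.
\end{corollary}
\begin{proof}
Consider an axiom of $T^-$ or $T^\circ$, with $\varphi=\exists Z\theta$ and $\theta\in\Pi^1_n$. Strengthen its conclusion by asking also for a sequence of witnesses $Z$. The result is provable in $T$, and it is an implication between $\Pi$-formulas without set parameters. So it is provable in $L$ or $L^\circ$, by Theorem~\ref{thm top} or Corollary~\ref{cor number}.

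Conversely, let $\sigma\in\Pi$ hold. The usual construction of a $\beta_n$-model of $\sigma$ containing $U$ starts from $U$ and lists sets one at a time. It adds witnesses for $\sigma$, sets that are $\Sigma^0_1$ in the earlier sets, and witnesses for those $\Sigma^1_n$-formulas about the earlier sets that have one. If each entry is tagged with its position, the requirement on the next entry is a total $\Sigma^1_{n+1}$-relation whose only parameters are those of $\sigma$. So the restricted schema gives $\beta_n\RFN(\sigma)$. For $\TDC$, apply it again to the relation $X\in\M\land\beta_n(\M)\land\M\models\sigma$, starting from such a model containing $U$. This gives $\beta_n\TRFN(\sigma)$.
\end{proof}

\section{Dependent choice with induction}
For $1\le d<\omega$, let $T^{(d)}$ be $T$ with induction for $\Pi^1_{n+1+d}$-formulas, and let $T^{(\omega)}$ be $T$ with full induction. Put $\lambda_1=\omega^\omega$, $\lambda_{d+1}=\omega^{\lambda_d}$ and $\lambda_\omega=\varepsilon_0$.
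In this section only, heights and iteration indices range over the standard notations below $\varepsilon_0$, and Definition~\ref{def iterates} is read accordingly.

An \emph{$\omega$-derivation} is a tree of sequents without free number variables, coded by a set and labeled by notations that decrease toward the leaves. Its height is the label of the root. The $\omega$-rule introduces universal number quantifiers, and repetition of a sequent is allowed. An axiom contains a true closed literal, or a pair $t\in X$, $t'\notin X$ where $t,t'$ have the same value. It is \emph{normal} if it has level $0$. The next lemma is classical.

\begin{lemma}\label{lem Gentzen}
Let $1\le d\le\omega$.
\begin{enumerate}
\item $T^{(d)}$ proves transfinite induction for $\Pi$-formulas up to each $\delta<\lambda_d$.
\item If $T^{(d)}\vdash\bigvee\Delta$ for a finite set $\Delta$ of sentences, then for some $\delta<\lambda_d$, $\ACAo$ proves that $\lnot\alpha,\lnot\rho,\Delta$ has a normal $\omega$-derivation of height less than $\delta$.
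\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $d<\omega$.

(1) For a progressive $J\in\Pi^1_k$, let $J^*(x)$ be $\forall w<x\,J(w)$. Gentzen's jump $\forall x(J^*(x)\to J^*(x+\omega^y))$ is $\Pi^1_{k+1}$, and it is progressive in $y$ by $\Pi^1_k$-induction. Starting from $J\in\Pi$, we can take $d$ jumps in $T^{(d)}$. The last one holds at each standard natural number. This gives $J$ up to ordinals cofinal in $\lambda_d$.

(2) Write induction as a rule with side formulas and eliminate free cuts. The resulting finite derivation has level $d$. Replace universal number inferences by the $\omega$-rule, and closed instances of induction by finite chains of cuts. This gives an $\omega$-derivation of level $d$ and height less than $\omega^2$.
Lemma~\ref{lem block} holds for $\omega$-derivations with the same proof. It lowers the level by one while raising the height from $x$ to at most $3^x$. After $d$ rounds, the height is less than $\lambda_d$.
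With the repetition rule, these operations produce primitive recursive trees whose local correctness is provable in arithmetic \cite{Mints,Buchholz}.
\end{proof}

\begin{theorem}\label{thm induction}
Let $1\le d\le\omega$.
\begin{enumerate}
\item For every lower class $\Gamma$, we have $\Th_\Gamma(T^{(d)})\equiv\ACAo+\bigcup_{\delta<\lambda_d}\Ax_\Gamma(\delta)$.
\item $\Th_{\Sigma^1_{n+3}}(T^{(d)})$ is axiomatized over $\ACAo$ by the sentences
\[
\forall y\bigl((\forall x<y\ R\sigma(x))\to\sigma(y)\bigr)\to\sigma(\delta),
\]
where $\delta<\lambda_d$ and $\sigma(y)\in\Pi$ has no other free variables.
\end{enumerate}
\end{theorem}
\begin{proof}
The axioms have the stated complexity. By Theorem~\ref{thm rfn}, the premise in (2) makes $\sigma$ progressive, and $\Tr(e)$ makes $I(\cdot,e)$ progressive. Thus $T^{(d)}$ proves the axioms, by Lemma~\ref{lem Gentzen}(1) and (R3).

For the converse, define $S$ with normal $\omega$-derivations. It is still $\Pi$, because being such a derivation is arithmetical. In the proof of Lemma~\ref{lem key}, the derivation becomes one more set parameter for (R1). The new axioms are true, repetition is trivial, and the $\omega$-rule is covered by \eqref{eq minor} and the Tarski clause for $\forall$. Hence Lemma~\ref{lem key} holds. The proofs of Lemma~\ref{lem Lob} and Corollary~\ref{cor iterate} are unchanged.

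Each sentence of a lower class is equivalent to a conjunction of implications $\sigma\to\pi$ as in Lemma~\ref{lem transfer}. So (1) follows from Lemma~\ref{lem Gentzen}(2), Corollary~\ref{cor iterate} and Lemma~\ref{lem transfer}.
For (2), let $T^{(d)}\vdash\xi$ with $\xi\in\Sigma^1_{n+3}$, and take $\delta$ from Lemma~\ref{lem Gentzen}(2). Let $\sigma(y)$ be $S(y,\{\xi\})$. By Lemma~\ref{lem key}, $\lnot\xi$ implies the premise of the axiom, while $\sigma(\delta)$ implies $\xi$.
\end{proof}

\section{Summary and speed-up}
We return to finite derivations. At the top of the hierarchy, we now have
\[
\Th_{\B(\Pi^1_{n+2})}(T)\equiv\Th_{\Sigma^1_{n+3}}(T)\equiv T^-,\qquad
\Th_{\A(\Pi^1_{n+2})}(T)\equiv T^\circ,\qquad
\Th_{\Pi^1_{n+3}}(T)\equiv T.
\]
It remains to measure the cost of conservation.

\begin{definition}
Suppose that $T$ is $\Gamma$-conservative over $T'$. Let $\spd_{\Gamma,T'}(N)$ be the least $M$ such that every $\Gamma$-sentence with a $T$-proof of size at most $N$ has a $T'$-proof of size at most $M$. Define $\spd^d_{\Gamma,T'}(N)$ in the same way, considering only $T$-proofs of level $d$.
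\end{definition}

\begin{theorem}\label{thm exact}
Let $\Gamma$ be a lower class or $\Sigma^1_{n+3}$, and fix $d\ge1$. Then
\[
\spd_{\Gamma,T_\Gamma}(N)=2_{\Theta(\sqrt N)}\qquad\text{and}\qquad\spd^d_{\Gamma,T_\Gamma}(N)=2_d\bigl(\Theta(N/\log N)\bigr).
\]
The lower bounds are attained by $\Pi^0_1$-sentences.
\end{theorem}

Both estimates refer to the calculus of Section~2. The first holds for any finite axiomatization of $T$, since a change of axioms costs a fixed number of cuts. The second refers to the axioms $\alpha,\rho$.

\subsection{Upper bounds}
We use the fact that a word of length $N$ has only $O(N/\log N)$ pairwise distinct, non-overlapping subwords.

\begin{lemma}\label{lem normal}
There is a constant $c$ such that $\ACAo$ proves the following. If a sequent has a derivation of size at most $N$, where $N\ge2$, then it has a normal derivation of height less than $2_{c\lceil\sqrt N\rceil}$. If the given derivation has level $d\ge1$, then it has one of height less than $2_d(c\lceil N/\log N\rceil)$.
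\end{lemma}
\begin{proof}
After deleting repeated lines, the derivation has height $h=O(N/\log N)$. We unfold it into a tree.

For the first bound, let the \emph{weight} of a formula be its number of connectives and quantifiers. Let $\mathcal W$ be the set of weights of principal formulas of logical inferences. Then $\sum\mathcal W\le N$, so $w=|\mathcal W|\le\sqrt{2N}$.
Give a formula rank $0$ if its weight is not in $\mathcal W$. Otherwise, let its rank be one more than the maximal rank of its immediate subformulas. Ranks are at most $w$, and they are invariant under substitution and negation.
Expand the axioms until they have rank $0$, which adds at most $2w$ to the height.
Formulas of rank $0$ are never principal, so the usual cut elimination \cite{Schw} may treat them as literals. It takes $w+1$ rounds and gives a cut-free derivation of height at most $2_{w+1}(h+2w)$. All weights are still at most $N$. Hence expanding the axioms to literals adds at most $2N$ to the height. The total is $2_{O(\sqrt N)}$.

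For the second bound, first replace each axiom by a cut-free derivation from literal axioms, of height at most $2N$.
Lower the level by one using Lemma~\ref{lem block}, working from the leaves to the root. By induction, a node of original height $i$ receives a derivation of height less than $(2N+1)2^i$. The root therefore has height $2^{O(N/\log N)}$. Each of the other $d-1$ rounds raises a height $x$ to at most $2^x$.

These arguments use only induction on finite objects, so they are available in $\ACAo$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm exact}]
Let $\gamma\in\Gamma$ have a $T$-proof of size at most $N$, and let $h$ be the relevant bound from Lemma~\ref{lem normal}. It suffices to find a $T_\Gamma$-proof of size $h^{O(1)}$.
By the lemma and (S3), $\ACAo$ has a proof of this size that $\lnot\alpha,\lnot\rho,\gamma$ has a normal derivation of height less than $\overline h$. The normal derivation itself is never written down.

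If $\Gamma=\Sigma^1_{n+3}$, we continue as in Theorem~\ref{thm top}. This takes $h$ axioms of $L$ and $h$ instances of Lemma~\ref{lem key}, each of size $h^{O(1)}$.

If $\Gamma$ is $\Pi^1_{m+2}$ or $\Sigma^1_{m+2}$, we apply Corollary~\ref{cor iterate} with $y=\overline h$, and then Lemma~\ref{lem transfer}.

If $\Gamma=\B(\Pi^1_{m+2})$, then $\gamma$ is built from $l=O(N/\log N)$ distinct $\Pi^1_{m+2}$-sentences $\sigma_1,\dots,\sigma_l$.
For each $a\subseteq\{1,\dots,l\}$ that falsifies $\gamma$ as a truth assignment, consider the clause
\[
\Delta_a=\{\lnot\sigma_i:i\in a\}\cup\{\sigma_i:i\notin a\}.
\]
By inversion for $\land$ and $\lor$, carried out in $\ACAo$, the sequent $\lnot\alpha,\lnot\rho,\Delta_a$ also has a normal derivation of height less than $\overline h$.
Corollary~\ref{cor iterate} and Lemma~\ref{lem transfer} prove $\bigvee\Delta_a$ from an instance of $\Ax_\Gamma(\overline h)$. For $m=n$, this instance follows from $h$ axioms of $L$. There are at most $2^l\le h^{O(1)}$ clauses, and $\gamma$ follows from them by a truth table.
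\end{proof}

\subsection{Lower bounds}
A formula $J(x)$ is \emph{inductive} if $J(0)\land\forall x(J(x)\to J(x+1))$. The next lemma is Solovay's shortening method with a count of symbols. Part (1) uses an abbreviation device of Ferrante and Rackoff \cite{FR}.

\begin{lemma}\label{lem short}
Let $T'$ extend $\ACAo$, and let $f(u)$ be $2_u$ or $2_d(u)$, where $d\ge1$. Let $\gamma(u)$ and $J(x)$ be formulas such that $T'$ proves: if $\lnot\gamma(u)$, then $J$ is inductive and $\lnot J(f(u))$.
\begin{enumerate}
\item If $f(u)=2_u$, then $\gamma(\overline k)$ has a $T'$-proof of size $O(k^2)$.
\item If $f(u)=2_d(u)$ and $J\in\Pi$, then $\gamma(\underline k)$ has a $T'$-proof of level $d$ and size $O(k\log k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All sequents below tacitly contain the sentence to be proved and the negations of finitely many fixed axioms. We use finitely many fixed cut-free derivations, into which we substitute terms or formulas.
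Put $J_0=J$, and let $J_{i+1}(y)$ be $\forall x(J_i(x)\to J_i(x+2^y))$. If $J_i$ is inductive, then so is $J_{i+1}$, and $J_{i+1}(y)$ implies $J_i(2^y)$.

(1) For a new binary predicate $Q$, let $\Phi(Q)(y,b)$ be
\begin{align*}
b\le1\land\forall x'\exists x,w,p,q\,\bigl[&(b=1\to x=x')\land w=x+2^y\land(b=1\leftrightarrow p\le q)\\
&\land\forall v,v'\bigl((v,v')\in\{(x,p),(w,q)\}\to Q(v,v')\bigr)\bigr].
\end{align*}
If $Q$ is the graph of the characteristic function of $J_i$, then $\Phi(Q)$ is the graph of that of $J_{i+1}$.
Let $K_0$ define this graph for $J$, and put $K_{i+1}=\Phi(K_i)$. Since $Q$ occurs once and bound variables can be reused, $K_i$ has size $O(i+1)$.

Let $\Ind(Q,t)$ say that $Q$ is the graph of the characteristic function of an inductive class and that $\forall y(Q(y,1)\to J(2_t(y)))$.
The implication $\Ind(Q,t)\to\Ind(\Phi(Q),t+1)$ needs no induction or comprehension for $Q$, so it has a fixed derivation. Substituting $K_i$ and $\overline i$ for $i<k$ gives $k$ derivations of size $O(k)$.
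The sequents $\Ind(K_0,0)$ and $\lnot\Ind(K_k,\overline k)$ also come from fixed derivations, the second because an inductive class contains $1$. We join these by cuts.

(2) Let $K\in\Pi^1_{n+1+d}$ be a prenex form of $J_{d-1}$, and let $E(a,b,y)$ be $b=a+2^y$.
Fix three free variables. For each ordered pair $(a,b)$ of distinct ones and each $j\le k$, we derive
\begin{equation}\label{eq double}
\lnot E(a,b,\underline j),\ \lnot K(a),\ K(b).
\end{equation}
For $j=0$, this comes from a fixed derivation. For the step, let $c$ be the third variable. Cutting the sequents for $(a,c)$ and $(c,b)$ on $K(c)$, and then using $\lor$ and $\forall$, we obtain
\[
\forall w(\lnot E(a,w,\underline j)\lor\lnot E(w,b,\underline j)),\ \lnot K(a),\ K(b).
\]
A fixed derivation and two arithmetical cuts now give \eqref{eq double} for $j+1$ from the equation $\underline{j+1}=\underline j+1$.
Each such equation costs $O(1)$ new lines: it is immediate for even $j$, and for $j=2i+1$ it follows from the equation for $i$.
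Finally, $K(0)$ holds, and $K(2^k)$ implies $J(2_d(k))$. So $O(1)$ further lines complete the proof. There are $O(k)$ lines of size $O(\log k)$, and all cuts are on instances of $K$ or on arithmetical formulas.
\end{proof}

The following is \cite[Lemma 5.1]{Suzuki}. We include the proof to cover both operators.

\begin{lemma}\label{lem count}
If a $\Pi$-sentence $\pi$ follows over $\ACAo$ from $s$ local reflection axioms, then $\ACAo+R^{\overline s}\top\vdash\pi$.
\end{lemma}
\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let the axioms be $\sigma_i\to R\sigma_i$. For each $i$, the other $s-1$ axioms prove $\pi\lor\sigma_i$, and hence so does $R^{\overline{s-1}}\top$. By (R1) and (R2), $R^{\overline s}\top$ proves $\pi\lor\bigwedge_iR\sigma_i$. The second disjunct implies all the axioms, and hence $\pi$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm exact}]
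Let $f$ be as in Lemma~\ref{lem short}. Let $J(x)$ be $R^{x+1}\top$, and let $\gamma(u)$ be the $\Pi^0_1$-formula
\[
\forall x\bigl(x=f(u)\to\Con(\ACAo+R^{\dot x}\top)\bigr).
\]
The theory $T$ proves that $J$ is inductive and that $J(f(u))\to\gamma(u)$. Thus Lemma~\ref{lem short} applies.

Suppose that $\gamma(k)$ has a $T_\Gamma$-proof of size $s$. An instance of $\Ax_\Gamma(\overline r)$ has more than $r$ symbols, and it follows from the $r+1$ local reflection axioms for $R^{\overline i}\sigma$, $i\le r$. Hence $\gamma(k)$ follows from at most $s$ local reflection axioms. By Lemma~\ref{lem count}, it follows from $R^{\overline s}\top$. This sentence is true, so G\"odel's second theorem gives $s>f(k)$.
It remains to take $k=\lfloor\varepsilon\sqrt N\rfloor$ or $k=\lfloor\varepsilon N/\log N\rfloor$ for a small $\varepsilon>0$.
\end{proof}

\subsection{Dependence on the axioms}
For a lower class $\Gamma$, put $T^*_\Gamma=\ACAo+\bigcup_k\Ax_\Gamma(2_{\overline k})$. Here, $R^{2_{\overline k}}\sigma$ abbreviates $\forall y(y=2_{\overline k}\to R^y\sigma)$. Clearly $T^*_\Gamma\equiv T_\Gamma$.

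\begin{theorem}\label{thm poly}
The following functions are bounded by polynomials.
\begin{enumerate}
\item $\spd_{\Gamma,T^*_\Gamma}$, for every lower class $\Gamma$.
\item $\spd_{\Sigma^1_{n+3},L^\circ}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\gamma$ have a $T$-proof of size $N$, and put $k=c\lceil\sqrt N\rceil$. By Lemma~\ref{lem normal} and (S3), there is a short $\ACAo$-proof that $\lnot\alpha,\lnot\rho,\gamma$ has a normal derivation of height less than $2_{\overline k}$.

(1) If $\gamma$ is $\Pi^1_{m+2}$, $\Sigma^1_{m+2}$ or an implication between two $\Pi^1_{m+2}$-sentences, apply Corollary~\ref{cor iterate} and Lemma~\ref{lem transfer}.
We reduce a general Boolean combination $\gamma$ of $\sigma_1,\dots,\sigma_l$ to $l+1$ implications, as in Hausdorff's difference hierarchy.

For an arithmetical condition $G$ on sets $a\subseteq\{1,\dots,l\}$, let $[G]$ be $\exists a(G(a)\land\bigwedge_i(i\notin a\lor\sigma_i))$.
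Each $\sigma_i$ occurs once, positively, and does not contain $a$. Hence its quantifiers can be moved to the front one at a time, each move being justified by cases on the truth of the quantified formula. So $[G]$ is equivalent to a $\Pi^1_{m+2}$-sentence by a short proof.
For $j\le l$, put
\[
\tau_j=\bigl[\,|a|\ge j\,\bigr],\qquad\pi_j=\bigl[\,|a|>j,\text{ or }|a|=j\text{ and the assignment }a\text{ satisfies }\gamma\,\bigr].
\]
Let $a^*$ be the set of $i$ such that $\sigma_i$ holds; its existence has a short proof. For $j\ne|a^*|$, the implication $\tau_j\to\pi_j$ holds. For $j=|a^*|$, it is equivalent to $\gamma$. Thus $\gamma\leftrightarrow\bigwedge_{j\le l}(\tau_j\to\pi_j)$ has a short $\ACAo$-proof. Each implication therefore has a short $T$-proof, and the previous case applies.

(2) Let $J(y)$ be $\forall z(F(z)\to S(y,z))$. By Lemma~\ref{lem key}, the single axiom $\forall y,z(S(y,z)\to R\,S(y,z))$ of $L^\circ$ makes $J$ inductive. Lemma~\ref{lem short}(1) gives a short proof of $J(2_{\overline k})$. Taking $z=\{\gamma\}$, we obtain $\gamma$ as in Theorem~\ref{thm top}.
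\end{proof}

Although $\Th_{\Sigma^1_{n+3}}(T)$ and $\Th_{\B(\Pi)}(T)$ are the same theory, part (1) does not extend to $\Sigma^1_{n+3}$, however the Boolean axioms are chosen.

\begin{theorem}\label{thm intrinsic}
Let $T'$ be the set of all $\B(\Pi^1_{n+2})$-sentences provable in $T$, and fix $d\ge1$. Then
\[
\spd_{\Sigma^1_{n+3},T'}(N)=2_{\Theta(\sqrt N)}\qquad\text{and}\qquad\spd^d_{\Sigma^1_{n+3},T'}(N)=2_d\bigl(\Theta(N/\log N)\bigr).
\]
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm exact}, since $T'$ contains the axioms of $L$.
For the lower bounds, use the diagonal lemma to obtain $P\in\Pi$ such that
\[
\ACAo\vdash P(x)\leftrightarrow\forall w<x\,\forall y\ I(y,\GN{P(\dot w)}).
\]
Then $\ACAo$ proves $P(0)$, and that $P(x)$ implies $P(w)$ for $w<x$. Every $P(\overline j)$ is true in the standard model, by induction on $j$.
For $f$ as in Lemma~\ref{lem short}, let $\gamma(u)$ be a $\Sigma^1_{n+3}$-form of
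\[
\exists x(R\,P(x)\land\lnot P(x+1))\lor P(f(u)).
\]
Since $T\vdash P(x)\to R\,P(x)$, Lemma~\ref{lem short} applies with $J=P$. Fix $k$ and put $K=f(k)$. It suffices to show that every $T'$-proof of $\gamma(k)$ has size at least $K$.

For models of $\ACAo$, write $\M\le\NN$ if every $\Sigma^1_{n+2}$-sentence true in $\M$ is true in $\NN$. We construct a chain
\[
\M_{K-1}\le\NN_{K-1}\le\M_{K-2}\le\NN_{K-2}\le\dots\le\M_0\le\NN_0
\]
such that $\M_j\models T+P(\overline j)$ and $\NN_j\models P(\overline j)\land\lnot R\,P(\overline j)$. Let $\M_{K-1}$ be the standard model.

[From $\M_j$ to $\NN_j$.] If there is no such $\NN_j$, then by compactness $\ACAo+\psi+P(\overline j)\vdash R\,P(\overline j)$ for some $\Sigma^1_{n+2}$-sentence $\psi$ true in $\M_j$. By (R1) and (R2), this theory proves $R(\psi\land P(\overline j))$, and hence its own consistency. But it has the model $\M_j$, which contradicts G\"odel's second theorem.

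[From $\NN_{j+1}$ to $\M_j$.] If there is no such $\M_j$, then $T\vdash P(\overline j)\to\lnot\psi$ for some $\Sigma^1_{n+2}$-sentence $\psi$ true in $\NN_{j+1}$. By Corollary~\ref{cor iterate}, $\ACAo\vdash R^{\overline r}P(\overline j)\to\lnot\psi$ for some $r$. This is impossible, because $\NN_{j+1}$ satisfies $P(\overline{j+1})$, which implies $R^{\overline r}P(\overline j)$.

In $\NN_j$, the formula $P(x+1)$ holds for $x<j$. Since $R\,P(\overline j)$ fails, $P(x)$ fails for all $x>j$, so $R\,P(x)$ fails for all $x\ge j$. As $j<K$, we conclude that $\NN_j\models\lnot\gamma(k)$.

Now take a $T'$-proof of $\gamma(k)$, and suppose that the axioms it uses are built from $l$ sentences in $\Pi$. The conjunction of these axioms is true in every $\M_j$ and false in every $\NN_j$. Hence at least one of the $l$ sentences changes its truth value at each of the $2K-1$ steps of the chain. Along the chain, a $\Pi$-sentence can change only once, from true to false. Therefore $l\ge2K-1\ge K$.
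\end{proof}

\begin{thebibliography}{99}

\bibitem{ASY}
J.~P. Aguilera, Y.~Suzuki and K.~Yokoyama, \emph{On some subtheories of strong dependent choice}, arXiv:2411.17415.

\bibitem{Bek}
L.~D. Beklemishev, \emph{Parameter free induction and provably total computable functions}, Theoret. Comput. Sci. \textbf{224} (1999), 13--33.

\bibitem{BP}
L.~D. Beklemishev and F.~N. Pakhomov, \emph{Reflection algebras and conservation results for theories of iterated truth}, Ann. Pure Appl. Logic \textbf{173} (2022), 103093.

\bibitem{Buchholz}
W.~Buchholz, \emph{Notation systems for infinitary derivations}, Arch. Math. Logic \textbf{30} (1991), 277--296.

\bibitem{Cantini}
A.~Cantini, \emph{On the relation between choice and comprehension principles in second order arithmetic}, J. Symbolic Logic \textbf{51} (1986), 360--373.

\bibitem{FR}
J.~Ferrante and C.~W. Rackoff, \emph{The Computational Complexity of Logical Theories}, Lecture Notes in Math. 718, Springer, 1979.

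\bibitem{Friedman}
H.~Friedman, \emph{Iterated inductive definitions and $\Sigma^1_2$-AC}, in: Intuitionism and Proof Theory, North-Holland, 1970, 435--442.

\bibitem{Jerabek}
E.~Je\v{r}\'abek, \emph{Induction rules in bounded arithmetic}, Arch. Math. Logic \textbf{59} (2020), 461--501.

\bibitem{KPD}
R.~Kaye, J.~Paris and C.~Dimitracopoulos, \emph{On parameter free induction schemas}, J. Symbolic Logic \textbf{53} (1988), 1082--1097.

\bibitem{Mints}
G.~E. Mints, \emph{Finite investigations of transfinite derivations}, J. Soviet Math. \textbf{10} (1978), 548--596.

\bibitem{PL}
F.~Pakhomov and V.~Lazar, \emph{A reflection calculus for bar induction and the linearity of consistency strength ordering}, arXiv:2610.20115.

\bibitem{PW}
F.~Pakhomov and J.~Walsh, \emph{Reducing $\omega$-model reflection to iterated syntactic reflection}, arXiv:2103.12147.

\bibitem{Pudlak}
P.~Pudl\'ak, \emph{The lengths of proofs}, in: Handbook of Proof Theory, Elsevier, 1998, 547--637.

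\bibitem{Ruede}
C.~R\"uede, \emph{Metapredicative Subsystems of Analysis}, Ph.D. thesis, Universit\"at Bern, 2000.

\bibitem{Schw}
H.~Schwichtenberg, \emph{Proof theory: some applications of cut-elimination}, in: Handbook of Mathematical Logic, North-Holland, 1977, 867--895.

\bibitem{Simpson}
S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{Suzuki}
Y.~Suzuki, \emph{Dependent choice and iterated $\beta_n$-model reflection}, arXiv:2610.36982.

\end{thebibliography}

\end{document}
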